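\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Pseudo-real Higgs bundles on complex manifolds]{Pseudo-real principal Higgs bundles on arbitrary compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact connected complex manifold with an anti-holomorphic involution, and let $G$ be a connected complex reductive group with a real form. For K\"ahler $X$, Biswas, Garc\'{\i}a-Prada and Hurtubise identified the polystable pseudo-real Higgs $G$--bundles having vanishing characteristic classes with the completely reducible twisted representations of the extended fundamental group. We remove the K\"ahler hypothesis. For every $X$ we obtain a bijection between:
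\begin{enumerate}
\item the classes of pseudo-real Higgs $G$--bundles that are polystable and nef, and whose Higgs field has closed eigenforms;
\item the classes of twisted representations that admit an equivariant pluriharmonic map.
\end{enumerate}
We then determine all the completely reducible members of the second set. Their abelian part comes from closed holomorphic one-forms. Each of their noncompact simple factors either has an equivariant holomorphic map to a bounded symmetric domain, or virtually factors through a projective manifold of general type.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge1$, and $\sigma_X$ is an anti-holomorphic involution of $X$. We do not assume that $X$ is K\"ahler. The group data are a connected complex reductive affine algebraic group $G$, a real form $\sigma_G$, a maximal compact subgroup $K$ with $\sigma_G(K)=K$, and an element $c\in K$ that is central in $G$ and fixed by $\sigma_G$.

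For K\"ahler $X$, the main theorem of \cite{BGH} matches two kinds of objects: polystable pseudo-real Higgs $G$--bundles with vanishing rational characteristic classes, and completely reducible twisted representations of the extended fundamental group. For a general $X$ both directions fail (see Section \ref{sec-ex}). Our aim is to find the conditions that replace them.

Fix an embedding $G\subset{\rm SL}(W)$. A Higgs $G$--bundle will be called \emph{polystable}, \emph{nef} or \emph{closed} if the associated Higgs vector bundle $(E,\theta)$ is so. Polystability refers to any fixed Gauduchon metric. Nef means that symmetric powers $S^mE$ carry metrics whose Hitchin--Simpson curvature has negative part $o(m)$. Closed means that the eigenvalues of $\theta$ are closed one-forms. Definition \ref{def-nef} makes this precise.

\begin{theorem}\label{th1}
For a pseudo-real Higgs $G$--bundle $(E_G,\rho,\theta)$ on $X$, the following are equivalent:
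\begin{enumerate}
\item It is polystable, nef and closed.
\item There is a reduction $E_K\subset E_G$ with $\rho(E_K)=E_K$ such that $\nabla+\theta+\theta^*$ is flat, where $\nabla$ is the Chern connection.
\end{enumerate}
\end{theorem}

Theorem \ref{th1} is proved in Section \ref{sec-nef}. It shows that condition (1) is independent of $W$ and of the Gauduchon metric.

Let $\widetilde X$ be the universal cover of $X$. A representation of $\pi_1(X)$ in $G$ is \emph{pluriharmonic} if there is an equivariant pluriharmonic map $\widetilde X\to G/K$. A twisted representation (see Section \ref{sec-rep}) is called pluriharmonic, or completely reducible, if its restriction to $\pi_1(X)$ is so.

\begin{theorem}\label{th2}
The isomorphism classes of polystable, nef and closed pseudo-real Higgs $G$--bundles on $X$ are in natural bijection with the equivalence classes of pluriharmonic twisted representations. The Higgs field vanishes exactly when the representation is equivalent to a unitary one.
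\end{theorem}

Our main result identifies the completely reducible representations that occur, in purely holomorphic terms. Let $S$ be a connected noncompact simple real Lie group with trivial center, and let $N_S$ be its symmetric space. We call a homomorphism $\tau:\pi_1(X)\to S$
\begin{itemize}
\item \emph{Hermitian}, if $N_S$ is a bounded symmetric domain and there is an equivariant map $\widetilde X\to N_S$ that is holomorphic for one of the two invariant complex structures;
\item \emph{algebraic}, if there are a modification $X_1$ of a finite \'etale cover of $X$, and a holomorphic surjection $q:X_1\to Y$ with connected fibers onto a projective manifold, such that $\tau|_{\pi_1(X_1)}$ factors through $\pi_1(Y)$.
\end{itemize}

\begin{theorem}\label{th3}
Let $\delta$ be a completely reducible twisted representation, and put $\tau=\delta|_{\pi_1(X)}$. Let $R^0$ be the identity component of the real Zariski closure $R$ of the image of $\tau$, and let $X'\to X$ be the finite cover with $\pi_1(X')=\tau^{-1}(R^0)$. Then $\delta$ is pluriharmonic if and only if both of the following hold:
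\begin{enumerate}
\item For each continuous homomorphism $\chi:R^0\to\R$, the class $\chi\circ\tau\in H^1(X',\R)$ is represented by the real part of a closed holomorphic one-form.
\item For each noncompact simple quotient $S$ of $R^0$ with trivial center, the induced homomorphism $\pi_1(X')\to S$ is Hermitian or algebraic.
\end{enumerate}
For a factor in {\rm (2)} that is not Hermitian, $Y$ can be taken of general type.
\end{theorem}

Theorem \ref{th3} is proved in Sections \ref{sec-simple} and \ref{sec-cr}. The Hermitian alternative cannot be omitted. It is the only one available when $X$ has no nonconstant meromorphic function.

\begin{corollary}\label{cor}\mbox{}
\begin{enumerate}
\item If $X$ is balanced, or if $b_1(X)=0$, then the representations in Theorem \ref{th2} are exactly the completely reducible ones that satisfy the two conditions of Theorem \ref{th3}.
\item For any $X$, if $(E_G,\rho,\theta)$ corresponds to a completely reducible twisted representation, then so does $(E_G,\rho,t\theta)$ for every real $t\ne0$.
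\end{enumerate}
\end{corollary}

One case is left open. On some manifolds, such as Inoue surfaces, there are pluriharmonic representations that are not completely reducible. Theorem \ref{th2} includes them, but we do not classify them.

For K\"ahler $X$, the theorems of Corlette \cite{Co} and Simpson \cite{Si} turn Theorem \ref{th2} into the correspondence of \cite{BGH}. Without real structures, nonabelian Hodge correspondences are known on special classes of non-K\"ahler manifolds; see \cite{Lu,BD,CW,PSZ}.

For vector bundles with $\theta=0$, Theorem \ref{th1} is not new. It is due to Demailly, Peternell and Schneider \cite{DPS} in the K\"ahler case, to Li, Nie and Zhang \cite{LNZ} in the astheno-K\"ahler case, and to Cao, Deng and Matsumura \cite[Theorem 5.3]{CDM} in general. Bruzzo and Gra\~na Otero \cite{BG} treated Higgs bundles on K\"ahler manifolds, requiring $m=1$ in the definition of nefness. Huang \cite{Hu} showed that semistability on all curves does not suffice, even for projective $X$.

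The model for Theorem \ref{th3} is the factorization theory of Mok \cite{Mok} and Zuo \cite{Zu} for K\"ahler manifolds, and the curvature computation at the end of Section \ref{sec-simple} follows their work. In place of the K\"ahler form we use a dichotomy: a certain foliation either has a compact leaf or has transverse symmetries. This is suggested by Molino's theory of Riemannian foliations \cite{Mol}. The device of obtaining symmetries from a definable set of translates is familiar from functional transcendence \cite{PT}.

\section{Pseudo-real bundles and pluriharmonic reductions}

A \emph{pseudo-real structure} on a principal $G$--bundle $E_G$ is a diffeomorphism $\rho$ of $E_G$ over $\sigma_X$ with
$$\rho(zg)=\rho(z)\sigma_G(g),\qquad \rho^2(z)=zc .$$
A $\mathfrak g$--valued form $\alpha$ on $E_G$ is \emph{compatible} if $\rho^*\alpha=d\sigma_G\circ\alpha$. A \emph{pseudo-real Higgs $G$--bundle} $(E_G,\rho,\theta)$ consists of a holomorphic $E_G$, an anti-holomorphic $\rho$, and a compatible $\theta\in H^0({\rm ad}(E_G)\otimes\Omega^1_X)$ with $\theta\wedge\theta=0$. A \emph{flat pseudo-real bundle} is a smooth pair $(E_G,\rho)$ with a compatible flat connection $D$.

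We may assume that $K=G\cap{\rm SU}(W)$. A reduction $E_K\subset E_G$ then gives a Hermitian metric on $E=E_G\times^GW$. For a vector $v$ of type $(1,0)$ we write $\theta_v=\theta(v)$, and $\theta_v^*$ for its adjoint.

A reduction of a Higgs bundle is \emph{pluriharmonic} if $D=\nabla+\theta+\theta^*$ is flat, where $\nabla=\nabla'+\nabla''$ is the Chern connection. If $F$ is the curvature of $\nabla$, this amounts to
\begin{equation}\label{harm}
\nabla'\theta=\nabla''\theta=0,\qquad \theta\wedge\theta=0,\qquad F=-[\theta,\theta^*].
\end{equation}

For a flat bundle, a reduction determines a splitting $D=\nabla+\theta+\theta^*$, with $\nabla$ a connection on $E_K$ and $\theta$ of type $(1,0)$. It also determines an equivariant map $f:\widetilde X\to G/K$, whose differential is a constant multiple of $\theta+\theta^*$. The reduction and the map are \emph{pluriharmonic} if $\nabla''\theta=0$. Such maps are real analytic, and they pull convex functions back to plurisubharmonic functions.

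The two notions agree, by an observation of Ohnita and Valli \cite{OV}. Indeed, flatness gives $F^{0,2}=-\theta^*\wedge\theta^*$. So $\nabla''\theta=0$ implies $[[\theta_v^*,\theta_w^*],\theta_w]=0$, whence
$$|[\theta_v,\theta_w]|^2=\tr\big(\theta_v[\theta_w,[\theta_w^*,\theta_v^*]]\big)=0 .$$
The rest of \eqref{harm} follows from flatness. In particular, $\nabla''$ is a holomorphic structure. A Hermitian vector bundle with $(\nabla,\theta)$ satisfying \eqref{harm} is called a \emph{harmonic bundle}. This class is closed under tensor operations.

\begin{lemma}\label{bochner}
Let $s$ be a section of a harmonic bundle on $X$. If $Ds=0$, or if $\nabla''s=\theta s=0$, then $s$ is annihilated by $\nabla$, $\theta$ and $\theta^*$.
\end{lemma}

\begin{proof}
By \eqref{harm}, $\partial\bar\partial|s|^2(v,\bar v)$ equals $2|\theta_vs|^2+2|\theta_v^*s|^2$ in the first case, and $|\nabla_vs|^2+|\theta_v^*s|^2$ in the second. So $|s|^2$ is plurisubharmonic, hence constant, and these terms vanish.
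\end{proof}

Part (2) below is the midpoint argument of \cite{BGH}.

\begin{proposition}\label{fixed}
Consider a Higgs $G$--bundle or a flat $G$--bundle on $X$.
\begin{enumerate}
\item All its pluriharmonic reductions give the same $\nabla$, $\theta$ and $\theta^*$.
\item If it is pseudo-real and has a pluriharmonic reduction, then it has one preserved by $\rho$.
\item If its pullback to a finite \'etale cover has a pluriharmonic reduction, then so does the bundle itself.
\end{enumerate}
\end{proposition}

\begin{proof}
Take two pluriharmonic reductions $E_K$ and $\exp(s)E_K$, where $s$ is a section of $\sqrt{-1}\,{\rm ad}(E_K)$. Lemma \ref{bochner}, applied to the identity map between the two harmonic bundles, gives (1). It follows that $s$ is parallel and commutes with $\theta$ and $\theta^*$. Conversely, for any such $s$ the automorphism $\exp(s)$ preserves the Higgs bundle and the flat bundle, so $\exp(s)E_K$ is pluriharmonic.

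These sections $s$ form a Lie triple system. Hence evaluation at $x\in X$ identifies the set of pluriharmonic reductions with a complete totally geodesic submanifold of $(E_G)_x/K$, and the induced distance is independent of $x$. By Cartan's theorem, every finite group of isometries of this set has a fixed point.

Choose the invariant metric on $G/K$ to be preserved by $\sigma_G$. Then $\rho$ acts on the set as an isometry, and its square acts trivially because $c\in K$. This gives (2). For (3), pass to a Galois cover and use its deck group.
\end{proof}

\begin{lemma}\label{descent}
Let $q:X_1\to Y$ be a holomorphic surjection with connected fibers between compact connected complex manifolds. Let $\pi_1(Y)$ act isometrically on a symmetric space $N$ of noncompact type. Then every $\pi_1(X_1)$--equivariant pluriharmonic map $f:\widetilde X_1\to N$ is the pullback of an equivariant pluriharmonic map $f_Y:\widetilde Y\to N$.
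\end{lemma}

\begin{proof}
Over a small ball $\Delta\subset Y$ we may regard $f$ as a map $q^{-1}(\Delta)\to N$. For $p\in N$ the function $d(f,p)^2$ is plurisubharmonic, hence constant on each fiber of $q$. So $f=f_Y\circ q$ with $f_Y$ continuous, and $f_Y$ is pluriharmonic outside a proper analytic subset.

On a smaller closed ball, let $f'$ be the harmonic map for the Euclidean metric with the same boundary values as $f_Y$. It exists by \cite{Ha} and uniform approximation of the boundary values. The continuous function $d(f_Y,f')^2$ is subharmonic outside the analytic subset, hence everywhere, and it vanishes on the boundary. So $f_Y=f'$ is smooth, and it is pluriharmonic by continuity.
\end{proof}

\section{Nef Higgs bundles and Einstein--Hermitian connections}\label{sec-nef}

Fix a Gauduchon metric on $X$. For a Higgs vector bundle $(E,\theta)$ with a Hermitian metric $h$, put
$$\cK^h_v=F(v,\bar v)+[\theta_v,\theta_v^*],\qquad v\in T^{1,0}X .$$
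This self-adjoint endomorphism is the $(1,1)$--part of the curvature of $\nabla+\theta+\theta^*$, evaluated on $(v,\bar v)$.

\begin{definition}\label{def-nef}
The Higgs bundle $(E,\theta)$ is
\begin{itemize}
\item \emph{polystable} if it is a direct sum of slope stable Higgs bundles of the same slope;
\item \emph{nef} if for every $\epsilon>0$ there are $m\ge1$ and a metric $h'$ on the Higgs bundle $S^mE$ with $\cK^{h'}_v\ge-m\epsilon|v|^2$ for all $v$;
\item \emph{closed} if the joint eigenvalues of $\theta$, which are locally defined holomorphic one-forms on a dense open set, are closed.
\end{itemize}
\end{definition}

For $\theta=0$ this is the usual notion of nefness \cite[Theorem 1.12]{DPS}.

We use the Hitchin--Kobayashi correspondence on Gauduchon manifolds \cite{LT,Ja}. It says that a Higgs bundle of degree zero is polystable if and only if it has a metric $h$ with
\begin{equation}\label{EH}
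\textstyle\sum_a\cK^h_{v_a}=0
\end{equation}
for every unitary basis $v_1,\dots,v_n$ of every tangent space.

Given $h$ and $x_0\in X$, let $H\subset{\rm U}(E_{x_0})$ be the smallest closed subgroup containing the holonomy of $\nabla$ and the parallel transports to $x_0$, along all paths, of all the maps $\exp(\theta_v-\theta_v^*)$. The transports of $\theta_v$, $\theta_v^*$ and $\cK_v^h$ lie in the complexified Lie algebra $\mathfrak h_\C$.

\begin{proposition}\label{maxp}
If $(E,\theta)$ is nef and $h$ satisfies \eqref{EH}, then $\cK^h=0$.
\end{proposition}

\begin{proof}
Replace $E$ by its dual. Then there are $\epsilon_l\to0$ and metrics $h_l$ on $S^{m_l}E$ with $\cK^{h_l}_v\le m_l\epsilon_l|v|^2$.

\emph{Step 1.} Let $V\subset E_{x_0}$ be an irreducible subrepresentation of the identity component $H^0$, and let $O_V\subset\mathbb P(V)$ be the orbit of a highest weight line. This orbit is a compact connected complex manifold, and it is preserved by the complexification of $H^0$.

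The parallel transports of $H\cdot O_V$ form a compact submanifold $M$ of the bundle of lines $\mathbb P(E)$. It is complex, because its fibers and the horizontal spaces of $\nabla$ are complex. Its fibers are preserved by $\exp\theta_v$ and $\exp\theta_v^*$.

For $[s]\in M$ over $x$ and $v\in T^{1,0}_xX$, let $\tilde v$ be the horizontal lift of $v$, and put $\gamma(z)=e^{-\bar z\theta_v}e^{z\theta_v^*}s$. For a smooth function $\phi$ on $M$, define at $[s]$
$$L_v\phi=\partial\bar\partial\phi(\tilde v,\bar{\tilde v})+\partial_z\partial_{\bar z}\,\phi([\gamma(z)])\big|_{z=0},\qquad \kappa_v=\frac{\langle\cK_v^hs,s\rangle}{|s|^2}.$$
At a local maximum of $\phi$ we have $L_v\phi\le0$. By \eqref{EH}, $\sum_a\kappa_{v_a}=0$.

\emph{Step 2.} Put $u_l([s])=m_l^{-1}\log\big(|s^{m_l}|^2_{h_l}/|s|_h^{2m_l}\big)$. We claim that
\begin{equation}\label{ineq}
L_vu_l\ge\kappa_v-\epsilon_l|v|^2 .
\end{equation}
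A nowhere zero holomorphic section $t$ of a Hermitian bundle on a disc satisfies
\begin{equation}\label{log}
\partial_z\partial_{\bar z}\log|t|^2=\frac{|(\nabla_zt)^\perp|^2-\langle F_{z\bar z}t,t\rangle}{|t|^2},
\end{equation}
where $\perp$ denotes the component orthogonal to $t$.

We apply \eqref{log} to two sections and to their $m_l$--th powers. The first is a holomorphic lift to $E$ of a disc tangent to $\tilde v$. The second is $\gamma$, which is a holomorphic section of $\C\times E_x$ for the operator $\partial_{\bar z}+\theta_v$. For any constant metric, this operator has Chern connection $\nabla_z=\partial_z-\theta_v^*$ and curvature $[\theta_v,\theta_v^*]$, the adjoint being taken in that metric. The same holds on symmetric powers.

For the metric $h$, the term $(\nabla_zt)^\perp$ vanishes at $z=0$ for both sections. For $h_l$ we discard it. Adding the two contributions gives \eqref{ineq}.

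\emph{Step 3.} Subtract constants so that $\max_Mu_l=0$, and put
$$u(y)=\limsup_{l\to\infty,\ y'\to y}u_l(y'),\qquad Z=\{y\in M: u(y)=0\}.$$
The function $u:M\to[-\infty,0]$ is upper semicontinuous, and $Z$ is closed and nonempty. Moreover:
\begin{equation}\label{visc}
\text{if $u-\phi$ has a finite local maximum at $y$, then $L_v\phi(y)\ge\kappa_v(y)$.}
\end{equation}
Indeed, adding $|\cdot-y|^4$ to $\phi$ makes the maximum strict. Then, along a subsequence, $u_l-\phi$ has local maxima tending to $y$, and \eqref{ineq} applies there.

Taking $\phi=0$ in \eqref{visc} gives $\kappa_v\le0$ on $Z$ for all $v$. Since $\sum_a\kappa_{v_a}=0$, every $\kappa_v$ vanishes on $Z$.

\emph{Step 4.} We show that $Z=M$. Let $y\in Z$, and let $\phi$ be smooth near $y$, with $\phi(y)=0$ and $\phi<0$ on $Z\setminus\{y\}$. We claim that $d\phi(y)$ annihilates the horizontal vectors and the vertical vectors generated by the $\theta_v-\theta_v^*$.

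Put $L=\sum_aL_{v_a}$ for a local unitary frame. The principal symbol of $L$ is a sum of squares of vectors spanning exactly these directions. So if the claim fails, then for large $b$ the function $\psi=e^{b\phi}-1$ has $L\psi>0$ on a small closed ball around $y$.

On the boundary of the ball, $\psi<0$ near $Z$, while $u$ is bounded above by a negative constant elsewhere. For small $t>0$, the function $u+t\psi$ is therefore negative on the boundary and zero at $y$. It has an interior maximum, at which \eqref{visc} gives $-tL\psi\ge\sum_a\kappa_{v_a}=0$. This contradiction proves the claim.

Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo} states that a closed set is preserved by the flow of any smooth vector field that is orthogonal to the normals of all exterior balls touching the set. By the claim, $Z$ is preserved by parallel transport and by all $\exp(\theta_v-\theta_v^*)$. Its fiber over $x_0$ is then a nonempty $H$--invariant subset of the single orbit $H\cdot O_V$. Hence $Z=M$.

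\emph{Step 5.} Let $A\in\mathfrak h_\C$ be a transport of some $\cK^h_v$ to $x_0$. It preserves $V$, and $\langle As,s\rangle=0$ on the cone over $O_V$. On the product of this connected cone with itself, $\langle As,s'\rangle$ is holomorphic in $s$, anti-holomorphic in $s'$, and zero on the diagonal. So it vanishes identically. As the cone spans $V$, we get $A|_V=0$. The subspaces $V$ span $E_{x_0}$, so $A=0$.
\end{proof}

\begin{lemma}\label{closed}
Assume $\cK^h=0$. Then $\nabla'\theta=0$ if and only if $(E,\theta)$ is closed.
\end{lemma}

\begin{proof}
In local coordinates write $\theta=\sum\theta_idz_i$ and $\psi_{ij}=\nabla_i\theta_j-\nabla_j\theta_i$. If $\pi$ is a holomorphic projection commuting with $\theta$, then $\nabla'\pi$ is off-diagonal with respect to $\pi$. Hence
\begin{equation}\label{dtr}
d\tr(\pi\theta)=\tr(\pi\nabla'\theta).
\end{equation}
If $\nabla'\theta=0$, the projections onto the joint generalized eigenspaces show that $(E,\theta)$ is closed.

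For the converse, we have $F_{i\bar k}=-[\theta_i,\theta_k^*]$. The Bianchi identity gives $[\psi_{ij},\theta_k^*]=0$. The expression
$$\nabla_{\bar k}\nabla_i\theta_j=[[\theta_i,\theta_k^*],\theta_j]$$
is symmetric in $i,j$, so $\psi_{ij}$ is holomorphic. Applying $\nabla_{\bar l}$ to $[\psi_{ij},\theta_k^*]=0$ and antisymmetrizing in $k,l$ shows that $\psi_{ij}$ is normal.

On a dense open set, the spectral projections $\pi$ of $\psi_{ij}$ are thus holomorphic and self-adjoint. They commute with $\theta^*$, hence with $\theta$. Each $\tr(\pi\theta)$ is a sum of eigenvalues of $\theta$, so it is closed. By \eqref{dtr}, all eigenvalues of the normal endomorphism $\psi_{ij}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
If (2) holds, the induced metric on $E$ has $\cK^h=0$. So $E$ is polystable and nef, and it is closed by Lemma \ref{closed}.

Assume (1). As $\det E$ is trivial, there is a metric satisfying \eqref{EH}. By Proposition \ref{maxp} and Lemma \ref{closed}, it makes $E$ a harmonic bundle.

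The reductive group $G$ is the common stabilizer in ${\rm GL}(W)$ of its invariant tensors. These give holomorphic sections annihilated by $\theta$, so Lemma \ref{bochner} applies to them. Hence $\nabla$ comes from $E_G$, and $\theta^*$ takes values in ${\rm ad}(E_G)$. The compact group $H$ therefore acts on $(E_G)_{x_0}/K$, and it fixes a point.

Parallel transport of this point gives a reduction $E_K$ that is preserved by $\nabla$ and satisfies $\theta_v-\theta_v^*\in{\rm ad}(E_K)$ for all $v$. Its Chern connection is $\nabla$, and its adjoint of $\theta$ is $\theta^*$. So it is pluriharmonic. Now apply Proposition \ref{fixed}(2).
\end{proof}

\section{Representations of the extended fundamental group}\label{sec-rep}

The \emph{extended fundamental group} $\Gamma$ is the group of all lifts to $\widetilde X$ of ${\rm id}_X$ and $\sigma_X$. It contains $\pi_1(X)$ with index two. Let $\widehat G=G\sqcup Gj$ be the group defined by
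$$jgj^{-1}=\sigma_G(g),\qquad j^2=c .$$
A \emph{twisted representation} is a homomorphism $\delta:\Gamma\to\widehat G$ with $\delta^{-1}(G)=\pi_1(X)$. It is \emph{unitary} if it takes values in $K\sqcup Kj$. Equivalence means conjugacy by $G$. These homomorphisms are the elements of the set ${\rm Hom}_c$ of \cite{BGH}.

\begin{proof}[Proof of Theorem \ref{th2}]
A pseudo-real structure is the same as an extension of the right action of $G$ on $E_G$ to $\widehat G$, with $j$ covering $\sigma_X$. So $\delta$ defines a flat pseudo-real bundle $(\widetilde X\times\widehat G)/\Gamma$.

Conversely, given a flat pseudo-real bundle, choose a flat lift $s:\widetilde X\to E_G$. The equation $s(\gamma x)\delta(\gamma)=s(x)$ defines a twisted representation, and changing $s$ conjugates it. Thus classes of twisted representations are the same as classes of flat pseudo-real bundles.

A pseudo-real Higgs bundle as in the theorem has a $\rho$--invariant pluriharmonic reduction, by Theorem \ref{th1}. Then $\nabla$ and $\theta^*$ are compatible, so $D=\nabla+\theta+\theta^*$ is a compatible flat connection.

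In the other direction, a flat pseudo-real bundle with pluriharmonic monodromy has a $\rho$--invariant pluriharmonic reduction, by Proposition \ref{fixed}(2). The components $\nabla$ and $\theta$ of $D$ are then compatible. So $\nabla''$ and $\theta$ define a pseudo-real Higgs bundle, which is polystable, nef and closed by Theorem \ref{th1}.

By Proposition \ref{fixed}(1), neither construction depends on the reduction. Hence both respect isomorphisms, and they are mutually inverse. Finally, $\theta=0$ means that $D$ preserves $E_K$. This is the case in which $s$ can be chosen inside $E_K$.
\end{proof}

\section{Zariski dense representations in a simple group}\label{sec-simple}

The involution $\sigma_X$ plays no role in this section. Let $S$ be a connected noncompact simple real Lie group with trivial center, with Lie algebra $\mathfrak s$ and symmetric space $N$.

\begin{theorem}\label{simple}
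Let $\tau:\pi_1(X)\to S$ have Zariski dense image, and let $f:\widetilde X\to N$ be equivariant and pluriharmonic. Then either $N$ is a bounded symmetric domain and $f$ is holomorphic for one of its invariant complex structures, or $\tau$ is algebraic with $Y$ of general type.
\end{theorem}

By Selberg's lemma we may pass to a finite cover and assume that the image of $\tau$ is torsionfree. Zariski density implies that $f$ is not constant, and that $\mathfrak s$ has no nonzero proper $\tau$--invariant subspace.

Each $p\in N$ gives a Cartan decomposition $\mathfrak s=\mathfrak k_p\oplus\mathfrak m_p$, with $\mathfrak m_p=T_pN$. We work in the adjoint harmonic bundle, with fiber $\mathfrak s_\C$. There $\theta_v\in\mathfrak m_{f(x)}\otimes\C$ and $\theta_v^*=\overline{\theta_v}$.

Let $r\ge1$ be the generic rank of the holomorphic map $v\mapsto\theta_v$. Let $\Sigma\subset X$ be the analytic set where the rank drops, and put $X^\circ=X\setminus\Sigma$. Let $\mathbb G\to N$ be the Grassmann bundle of $r$--dimensional complex subspaces of $TN\otimes\C$. Then
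$$\Phi(x)=\theta(T^{1,0}_xX)$$
is an equivariant real analytic map to $\mathbb G$, defined on the connected preimage of $X^\circ$ in $\widetilde X$. Let $\Omega\subset X^\circ$ be the set of points where no nonzero element of $\Phi(x)$ commutes with all of $\overline{\Phi(x)}$.

\begin{lemma}\label{generic}
The set $\Omega$ is open and dense.
\end{lemma}

\begin{proof}
Its complement in $X^\circ$ is real analytic, so it suffices to show that $\Omega$ is nonempty. Suppose it is empty. Then on some open set there is a smooth nowhere zero section $A$ of $\Phi$ that commutes with all $\theta_w^*$. It also commutes with all $\theta_w$, and it is normal. Shrinking the set, write ${\rm ad}\,A=\sum a_i\pi_i$, with distinct eigenvalues $a_i$ and smooth orthogonal projections $\pi_i$.

For a holomorphic vector field $w$ we have $\nabla'\theta_w^*=0$. Hence $\nabla'A$ commutes with all $\theta_w^*$, and in particular with $A^*$. So ${\rm ad}\,\nabla'A$ commutes with the $\pi_i$. Its $(i,k)$ block, for $i\neq k$, is $(a_i-a_k)\pi_i(\nabla'\pi_i)\pi_k$. All these blocks vanish, so $\nabla'\pi_i=0$. As $\pi_i$ is self-adjoint, it is parallel.

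Fix a point $x$ of the open set. The parallel endomorphism $\sum a_i(x)\pi_i$ equals ${\rm ad}\,\xi$, where $\xi$ is the parallel section with $\xi(x)=A(x)$. This section commutes with $\theta$ and $\theta^*$, so $D\xi=0$.

The real or the imaginary part of $\xi$ is therefore a nonzero constant element of $\mathfrak s$ commuting with the values of $df$ on an open set. By analyticity it does so on all of $\widetilde X$. Such elements form a $\tau$--invariant subspace, which must be $\mathfrak s$. Thus $df=0$, a contradiction.
\end{proof}

On $\Omega$ we have $\Phi\cap\overline\Phi=0$, because $\overline\Phi$ is abelian. So $\ker df=\ker\theta$ there. Consequently the holomorphic subbundle $\ker\theta$ is integrable on $\Omega$, hence on $X^\circ$. It defines a foliation of $X^\circ$ of codimension $r$.

The map $f$ factors locally through the space of leaves, and therefore so does $\Phi=df(T^{1,0}X)$. It follows that $\Omega$ is a union of leaves, and that $f$ and $\Phi$ have constant real rank $2r$ on $\Omega$.

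We now use sets definable in the o-minimal structure $\R_{\rm an}$, that is, globally subanalytic sets. The following facts are standard \cite{DM,YC}.
\begin{itemize}
\item A definable set has finitely many components, and it is a $C^1$ manifold outside a subset of smaller dimension.
\item In a definable family, the dimension of the fiber is a definable function of the parameter. If it is constant, then the dimensions of base and fiber add up to that of the total space.
\item The members of a bounded definable family of sets of dimension at most $m$ have uniformly bounded $m$--dimensional volume.
\end{itemize}

Cover $X$ by finitely many coordinate balls $U_i$, each relatively compact in a larger one. Choose branches $f_i$ of $f$ on $U_i$, and the corresponding branches $\Phi_i$ on $U_i\cap X^\circ$. These maps are definable, and the action of $S$ on $\mathbb G$ is semialgebraic. So the sets
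$$B_i=\Phi_i(U_i\cap\Omega),\qquad A_{ik}=\{g\in S:\ \dim(B_i\cap gB_k)=2r\}$$
are definable. Each $B_i$ has dimension $2r$.

\begin{lemma}\label{infinite}
If some $A_{ik}$ is infinite, then $N$ is a bounded symmetric domain and $f$ is holomorphic for one of its invariant complex structures.
\end{lemma}

\begin{proof}
The set $A_{ik}$ contains a definable $C^1$ arc $g_t$, $t\in I$, with nonzero derivative. Let $B_i'$ be the open subset of $B_i$ where $B_i$ is a $C^1$ submanifold of dimension $2r$. The set
$$\{(t,p)\in I\times B_k':\ g_tp\in B_i'\}$$
has dimension $2r+1$, so it contains an open box $I_0\times O$.

Fix $t\in I_0$. The nonzero element $\xi=\dot g_tg_t^{-1}\in\mathfrak s$ generates a vector field $\xi_{\mathbb G}$ on $\mathbb G$, and this field is tangent to $B_i'$ along the open subset $g_tO$. Thus
\begin{equation}\label{killing}
\xi_{\mathbb G}(\Phi(x))\in{\rm im}\,d\Phi_x
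\end{equation}
for $x$ in a nonempty open set.

The condition $\dim({\rm im}\,d\Phi+\R\xi_{\mathbb G})\le2r$ is real analytic, so it holds on the whole domain of $\Phi$. Hence \eqref{killing} holds at every point over $\Omega$. The elements of $\mathfrak s$ with this property form a $\tau$--invariant subspace, so every $\xi\in\mathfrak s$ has it.

Take $x$ over $\Omega$, and put $p=f(x)$. Projecting \eqref{killing} to $N$ shows that $df_x$ is onto. So $\mathfrak m_p\otimes\C=\Phi(x)\oplus\overline{\Phi(x)}$. For $\xi\in\mathfrak k_p$ the vector $\xi_{\mathbb G}(\Phi(x))$ is vertical. Since ${\rm im}\,d\Phi_x$ projects injectively to $T_pN$, this vector is zero. So $\Phi(x)$ is $\mathfrak k_p$--invariant.

It follows that $N$ is Hermitian, and that $\Phi(x)$ is the $(1,0)$ tangent space for one of its two invariant complex structures. Hence $f$ is holomorphic on an open set, and therefore everywhere.
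\end{proof}

From now on we assume that all the sets $A_{ik}$ are finite.

\begin{lemma}\label{leaves}
The leaves in $\Omega$ are closed in $X^\circ$ and have uniformly bounded volume. They have trivial holonomy, and $\tau$ is trivial on their fundamental groups. At least one of them is compact.
\end{lemma}

\begin{proof}
Let $\ell$ be the leaf through $x\in U_i\cap\Omega$, and let $y\in\ell\cap U_k$. Continuing $\Phi_i$ along a path in $\ell$ from $x$ to $y$ gives $g\Phi_k$, for some $g$ in the image of $\tau$. Since $\Phi$ is constant along leaves, $\Phi_i(x)=g\Phi_k(y)$. The same $g$ serves for all nearby leaves, so $g\in A_{ik}$. Therefore $\ell\cap U_k$ is a union of connected components of the finitely many fibers
$$\Phi_k^{-1}\big(g^{-1}\Phi_i(x)\big),\qquad g\in A_{ik}.$$
These fibers lie in $\Omega$ and belong to a bounded definable family. This proves that $\ell$ is a closed submanifold of $X^\circ$, and it gives the volume bound.

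Taking $y=x$ shows that $\tau(\pi_1(\ell))\subset A_{ii}$. This group is finite and torsionfree, hence trivial. As $\Phi_i$ is injective on a small transversal, the holonomy of $\ell$ is trivial too.

If the closure of $\ell$ meets $\Sigma$, then $f_i(x)$ lies in one of the finitely many sets $gf_k(\Sigma\cap U_k)$, $g\in A_{ik}$. These have dimension at most $2r-2$, because $df$ has rank at most $2r-2$ along $\Sigma$. But $f_i$ has rank $2r$ on $U_i\cap\Omega$. So we can choose $x$ with $f_i(x)$ outside these sets, and then $\ell$ is compact.
\end{proof}

\begin{lemma}\label{fibration}
There are a smooth modification $X_1\to X$ and a holomorphic surjection $q:X_1\to Y$ with connected fibers onto a compact complex manifold of dimension $r$, such that $\tau$ factors through $\pi_1(Y)$.
\end{lemma}

\begin{proof}
We use the Barlet space $\mathcal C$ of compact $(n-r)$--cycles of $X$ \cite{BM}. The volume is a continuous function on $\mathcal C$ with compact sublevel sets. The cycles that are reducible or not reduced form a closed analytic subset. Neither fact requires a K\"ahler metric.

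Let $\ell$ be a compact leaf in $\Omega$. By Reeb stability, a neighborhood of $\ell$ has a proper holomorphic submersion onto a ball $\Delta\subset\C^r$, whose fibers are leaves. A cycle near $[\ell]$ is supported in this neighborhood, so it is a sum of fibers. By continuity of the volume it is a single fiber. Hence $[\ell]$ lies on a unique irreducible component $T$ of $\mathcal C$, and $\dim T=r$.

Let $\mathcal U\subset T\times X$ be the graph of the family. Each of its components dominates $T$, and it is irreducible over $\Delta$. So $\mathcal U$ is irreducible of dimension $n$, and the projection $e:\mathcal U\to X$ has generic rank $n$.

Over $\Delta$ the cycles are tangent to $\ker\theta$. By analytic continuation, for $t$ outside a proper analytic subset of $T$, the cycle $Z_t$ is reduced, irreducible and tangent to $\ker\theta$. If such a $Z_t$ meets $\Omega$, it is the closure of a leaf. This happens for a dense set of $t$, because $e^{-1}(\Omega)$ is dense in $\mathcal U$.

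By Lemma \ref{leaves}, the volume is therefore bounded on $T$, so $T$ is compact. A general point of $X$ lies on just one $Z_t$, namely the closure of its leaf. Hence $e$ is bimeromorphic. Resolving singularities gives $q:X_1\to Y$, with $Y$ bimeromorphic to $T$ and $\pi_1(X_1)=\pi_1(X)$.

Let $Y^\circ\subset Y$ be the set of regular values of $q$. By Lemma \ref{leaves}, $\tau$ is trivial on a fiber over $Y^\circ$. So it induces a representation of $\pi_1(Y^\circ)$.

The kernel of $\pi_1(Y^\circ)\to\pi_1(Y)$ is normally generated by meridians of the divisors in $Y\setminus Y^\circ$. For each such divisor, choose a divisor of $X_1$ that dominates it. A small loop around the latter is contractible in $X_1$, and it maps to a positive power of the meridian. So the image of the meridian in $S$ is torsion, hence trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
By Lemma \ref{infinite} we may assume that all $A_{ik}$ are finite. By Lemmas \ref{fibration} and \ref{descent}, both $\tau$ and $f$ descend to $Y$. We now write $\theta$ for the Higgs field on $Y$. It has generic rank $r=\dim Y$.

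The map $\Lambda^r\theta$ is a nonzero holomorphic map from $K_Y^{-1}$ to the $r$--th exterior power of the adjoint harmonic bundle. In local coordinates its image is generated by $t=\theta_1\wedge\dots\wedge\theta_r$. We have $\theta_v\cdot t=0$. So \eqref{log} and \eqref{harm} give, wherever $t\neq0$,
$$\partial\bar\partial\log|t|^2(v,\bar v)\ \ge\ \frac{\langle[\theta_v,\theta_v^*]\cdot t,t\rangle}{|t|^2}=\frac{|\theta_v^*\cdot t|^2}{|t|^2}.$$
The right side vanishes only if $[\theta_v^*,\Phi]\subset\Phi$. This bracket lies in $\mathfrak k_p\otimes\C$, while $\Phi\subset\mathfrak m_p\otimes\C$, so the bracket would then be zero. By Lemma \ref{generic}, applied on $Y$, this forces $v=0$ at a general point.

Choose a smooth modification $\nu:Y_1\to Y$ on which the zero ideal of $\Lambda^r\theta$ becomes the ideal of an effective divisor $Z$. Then $\nu^*K_Y(-Z)$ has a smooth metric with semipositive curvature that is positive somewhere. By the solution of the Grauert--Riemenschneider conjecture, due to Siu and Demailly \cite{De}, such a line bundle on a compact complex manifold is big.

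Hence $Y$ is Moishezon and of general type. Replace it by a projective modification, and modify $X_1$ accordingly. This does not change the fundamental groups.
\end{proof}

\section{Completely reducible representations}\label{sec-cr}

We use Corlette's theorem \cite{Co}: on a compact K\"ahler manifold, a representation with reductive Zariski closure has an equivariant pluriharmonic map.

\begin{proof}[Proof of Theorem \ref{th3}]
The group $R$ is reductive. The symmetric space of $R^0$ is a product
$$N_R=\R^a\times\textstyle\prod_SN_S$$
over the quotients $S$ in (2). The group $R^0$ acts on $\R^a$ by translations, through a basis of its continuous homomorphisms to $\R$.

Let $f:\widetilde X\to G/K$ be equivariant and pluriharmonic. We first show that $f$ takes values in a copy of $N_R$ (compare \cite[Section 4]{Si}). The group $R$ is the common stabilizer of its invariant real tensors on $W$. These are flat sections, so by Lemma \ref{bochner} they are annihilated by $\nabla$ and by $\theta+\theta^*$. The same then holds for their metric duals, which are therefore invariant as well.

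Hence $R$ is self-adjoint for each metric $f(x)$, and $\theta+\theta^*$ takes values in the Lie algebra of $R$. So $f$ maps into a single orbit of $R^0$, and this orbit is a totally geodesic copy of $N_R$.

The components of $f$ in $N_R$ are pluriharmonic. A Euclidean component is a function $u$ whose differential descends to $X'$, and $du$ is the real part of the closed holomorphic form $2\partial u$. This gives (1). Theorem \ref{simple} gives (2) and the assertion about general type.

Conversely, assume (1) and (2). Integrating the forms in (1) gives an equivariant pluriharmonic map to $\R^a$. For a Hermitian factor, the holomorphic map to $N_S$ is pluriharmonic. For an algebraic factor, Corlette's theorem gives a pluriharmonic map on $\widetilde Y$. Pull it back to $X_1$, and descend it along the modification by Lemma \ref{descent}.

Together these give a pluriharmonic map $\widetilde X\to N_R$ that is equivariant for a subgroup of finite index in $\pi_1(X)$. By Mostow's theorem \cite{Mos}, $R$ is stable under some Cartan involution of $G$. So $N_R$ has an equivariant totally geodesic embedding in $G/K$. Proposition \ref{fixed}(3) completes the proof.
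\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) We must show that pluriharmonic representations are completely reducible. Let $E'\subset E$ be a flat subbundle of the associated harmonic bundle, and let $e$ be a flat generator of $\det E'$ on $\widetilde X$. For $u=\log|e|^2$, the computation in Lemma \ref{bochner} gives
$$\partial\bar\partial u(v,\bar v)=2\big(|(\theta_ve)^\perp|^2+|(\theta_v^*e)^\perp|^2\big)/|e|^2\ \ge0 .$$
The form $du$ descends to $X$. If $b_1(X)=0$, then $u$ itself descends and is constant. If $\omega$ is a balanced metric, then $\int_X\sqrt{-1}\partial\bar\partial u\wedge\omega^{n-1}=0$ by Stokes' theorem.

In both cases $\partial\bar\partial u=0$. So $E'$ is preserved by $\theta$, $\theta^*$ and $\nabla$, and its orthogonal complement is flat.

(2) By Proposition \ref{fixed} we may ignore $\rho$ and pass to a finite cover. By the preceding proof, $(E_G,\theta)$ is then induced from a Higgs bundle for the complexification of $R^0$. That group has an isogeny onto the product of a torus and the groups $S_\C$, where $S$ runs over the simple quotients of $R^0$ with trivial center. An isogeny affects neither pluriharmonic reductions nor complete reducibility. So we treat each factor separately.

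For the torus, the same reduction works for $t\theta$. For compact $S$ the Higgs field is zero. If the map to $N_S$ is holomorphic, then $\theta$ takes values in the $(1,0)$ tangent space of $N_S$. The center of the complexified isotropy group scales this space, so the Higgs bundle is isomorphic to the rescaled one.

In the remaining case, the pullback of the Higgs bundle to $X_1$ comes from a projective manifold $Y$. There, Higgs bundles arising from completely reducible representations are the polystable ones with vanishing characteristic classes \cite{Si}, and this condition is preserved by scaling. The new representation is pluriharmonic on $X$ by Lemma \ref{descent}. Its Higgs bundle agrees with the rescaled one outside the center of the modification, hence everywhere by Hartogs' theorem.
\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Characteristic classes do not suffice}
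Let $L=\mathcal O(1,-1)$ on $\mathbb P^1\times\mathbb P^1$, with its standard metric. Let $X$ be the quotient of the complement of the zero section of $L$ by multiplication by $2$. Complex conjugation gives $\sigma_X$.

Put $t=\log|\cdot|^2$ and $\alpha=\sqrt{-1}\partial t\wedge\bar\partial t$. If $\omega_1,\omega_2$ are the Fubini--Study forms, then $\beta=\sqrt{-1}\partial\bar\partial t$ is a multiple of $\omega_1-\omega_2$. The metric $\omega_1+\omega_2+\alpha$ is homogeneous, hence Gauduchon, and $\beta$ has trace zero for it.

The pullback of $L\oplus L^{-1}$ is thus a real polystable ${\rm SL}_2$--bundle. Its Chern classes vanish even in Bott--Chern cohomology, since $\beta^2=\pm\sqrt{-1}\partial\bar\partial\alpha$. Yet its Einstein--Hermitian connection, which is unique, is not flat.

The bundle $L$ itself is also instructive. For $G=\C^*$ it satisfies the two numerical conditions in the 2012 preprint version of \cite{BGH}, namely degree zero and $c_2({\rm ad})=0$, but it is not flat. For this reason we have quoted that theorem in the form where all rational characteristic classes vanish.

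\subsection{Hermitian factors need not be algebraic}
Let $\Lambda$ be a torsionfree irreducible cocompact arithmetic lattice in ${\rm SL}_2(\R)\times{\rm SL}_2(\C)$. Put $X=\Lambda\backslash(\mathbb H\times{\rm SL}_2(\C))$, where $\mathbb H$ is the upper half plane. The projections of $\Lambda=\pi_1(X)$ to ${\rm PSL}_2(\R)$ and ${\rm PSL}_2(\C)$ are injective and have dense image.

Neither projection is algebraic. Otherwise the general fiber of $q$ would lift to the Stein manifold $\widetilde X$, so it would be a point, and a finite cover of $X$ would be Moishezon. This is impossible, because the left invariant forms on ${\rm SL}_2(\C)$ give holomorphic one-forms on $X$ that are not closed.

The first projection is Hermitian, hence pluriharmonic. The second is irreducible but not pluriharmonic, by Theorem \ref{simple}. A non-closed form, taken as a Higgs field on $\mathcal O_X$, also shows that polystable nef Higgs bundles need not be closed.

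\subsection{Pluriharmonic does not imply completely reducible}
An Inoue surface $S_M$ is a quotient of $\mathbb H\times\C$ by a group that acts on $\mathbb H$ through real affine maps, including nontrivial translations. The resulting representation in ${\rm PSL}_2(\C)$ is not completely reducible. It is nevertheless pluriharmonic, because the projection to $\mathbb H$ is equivariant and holomorphic.

\end{document}
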